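\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\rise}{\mathrm{rise}}
\newcommand{\wdth}{\mathrm{width}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Light Euclidean Steiner Spanners: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lightness of a Euclidean spanner is its weight divided by the weight of a minimum
spanning tree of the input points. Bhore and T\'oth (2020) proved that every finite set
in the plane has a Steiner $(1+\eps)$-spanner of lightness $O(\eps^{-1})$, which is
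optimal. Their proof decomposes the plane into several types of polygons and designs a
spanner for each type.

We give a short, self-contained proof that needs no such decomposition. In each of
$O(\eps^{-1/2})$ directions, we stretch the plane, take a light spanner with a fixed
stretch factor, and replace each of its edges by two trees. The analysis rests on the
observation that it is enough to build one tenth of a short path between any two points.
With one more lemma and the classical lightness bound for greedy spanners, the same
construction gives the optimal lightness $O(\eps^{-d/2})$ in $\R^d$ for every constant
$d\geq 3$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{$t$-spanner} of an edge-weighted graph is a spanning subgraph in which no
distance is more than $t$ times the original one; $t$ is the \emph{stretch factor}.
For a finite set $S\subset\R^d$, the graph in question is the complete graph on $S$ with
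Euclidean weights. We write $\|G\|$ for the total weight of a graph $G$, and $d_G$ for
its shortest-path distance. The \emph{lightness} of a spanner $G$ for $S$ is
$\|G\|/\|\MST(S)\|$, where $\MST(S)$ is a Euclidean minimum spanning tree.

For fixed $\eps$ and $d$, the greedy $(1+\eps)$-spanner of Alth\"ofer et
al.~\cite{ADDJS} has constant lightness~\cite{DHN,DNS}. Le and Solomon~\cite{LS19}
bounded this constant by $O(\eps^{-d}\log\eps^{-1})$, and found point sets that force
lightness $\Omega(\eps^{-d})$.

\paragraph{Steiner Spanners.}
A \emph{Steiner $t$-spanner} for $S$ is a geometric graph $G$ (its edges are line
segments, which may cross) whose vertex set contains $S$, and which satisfies
$d_G(a,b)\leq t\,\|ab\|$ for all $a,b\in S$. The extra vertices make much lighter
spanners possible. Le and Solomon obtained lightness $O(\eps^{-1}\log\Delta)$ for planar
sets of spread $\Delta$~\cite{LS20}, and $\tilde O(\eps^{-(d+1)/2})$ for
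$d\geq 3$~\cite{LS23}. Bhore and T\'oth proved a lower bound of $\Omega(\eps^{-d/2})$
for all $d\geq 2$ (see~\cite{BT22}), matched it in the plane~\cite{BT21}, and posed the
following problem.

\begin{question}[\cite{BT21}]\label{q:main}
Is the lower bound $\Omega(\eps^{-d/2})$ tight in every dimension?
\end{question}

\noindent For $d\geq 3$, it is still reported as open in recent work~\cite{BKMTWW,FKT}.

\paragraph{Related Previous Work.}
To our knowledge, the only proofs of the planar upper bound are those in~\cite{BT21} and
in its journal version~\cite{BT22}. Both treat $O(\eps^{-1/2})$ intervals of directions
separately. For each interval, they refine a window partition into special histograms
or staircases, and serve the chords of every face with variants of Solomon's
\emph{shallow-light trees}~(\textsf{SLT})~\cite{Sol}.

We keep two ideas of Bhore and T\'oth: the intervals of directions, and the use of two
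trees with a common root. Our trees follow Solomon's scheme of halving the width while
widening the angle. Applying a linear map for each direction is a device used by Bhore
et al.~\cite{BKMTWW} for sparse noncrossing spanners. Leaving part of a path to the
spanner property of other pairs is familiar from $\Theta$-graphs~\cite{Cla,Keil}.
Section~\ref{sec:pre} contains only classical material.

\paragraph{Our Contribution.}
We give a new proof of the following theorem.

\begin{theorem}[Bhore and T\'oth~\cite{BT21}]\label{thm:plane}
Let $S\subset\R^2$ be finite and $0<\eps\leq 1$. Then $S$ has a Steiner
$(1+\eps)$-spanner of weight $O(\eps^{-1}\|\MST(S)\|)$.
\end{theorem}

The range of $\eps$ is that of~\cite[Theorem~12]{BT22}. For $\eps>1$ the bound must be
read as $O(\|\MST(S)\|)$, and it follows from the case $\eps=1$.

The simplification comes from asking for less. We allow a path to \emph{jump} between
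points of $S$, and require only that a constant fraction of it lies in the graph. This
already forces the graph to be a spanner (Lemma~\ref{lem:boot}). With jumps, one
recursion yields a tree for an arbitrary point set in a box, whose weight does not
depend on the set (Lemma~\ref{lem:slt}). This replaces the \textsf{SLT}s for staircases
and tame paths. A light $1.05$-spanner of a stretched copy of $S$ then tells us where to
put the trees (Lemma~\ref{lem:chain}), which replaces the window partition and all its
refinements. We also prove the existence of that spanner, so our proof of
Theorem~\ref{thm:plane} assumes only textbook facts on spanning trees and planar graphs.

The same construction answers Question~\ref{q:main}.

\begin{theorem}\label{thm:space}
Let $d\geq 3$ be a constant, $S\subset\R^d$ finite, and $0<\eps\leq 1$. Then $S$ has a
Steiner $(1+\eps)$-spanner of weight $O(\eps^{-d/2}\|\MST(S)\|)$.
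\end{theorem}

\paragraph{Outline.}
We recall light spanners with a fixed stretch factor (Section~\ref{sec:pre}) and
construct the trees (Section~\ref{sec:slt}). We then reduce Theorem~\ref{thm:plane} to
finding paths with jumps in one direction (Section~\ref{sec:redux}), and find such paths
(Section~\ref{sec:dir}). Theorem~\ref{thm:space} is proved in Section~\ref{sec:space},
which is not needed for the planar case.

\section{Preliminaries}
\label{sec:pre}

For an ordered pair of points, let $\rise(uv)=y(v)-y(u)$ and $\wdth(uv)=|x(v)-x(u)|$.
The rise is additive along paths. If $\wdth(uv)\leq w$ and $\rise(uv)=h\geq 0$, then
\begin{equation}\label{eq:excess}
\|uv\|\leq h+w,\qquad\text{and}\qquad \|uv\|\leq h+\frac{w^2}{2h}\quad\text{if }h>0.
\end{equation}

\paragraph{Light Spanners with a Fixed Stretch Factor.}
The next two lemmas are known. We include proofs to show that they hide no difficulty.

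\begin{lemma}[Alth\"ofer et al.~\cite{ADDJS}]\label{lem:greedy}
For every $\delta>0$, a connected planar graph $D$ with positive edge weights has a
$(1+\delta)$-spanner of weight at most $(1+2/\delta)\|\MST(D)\|$.
\end{lemma}
\begin{proof}
Build the \emph{greedy spanner} $H$: scan the edges by nondecreasing weight, and add $e$
unless its endpoints are already joined by a path of weight at most $(1+\delta)\|e\|$.
Then $H$ is a $(1+\delta)$-spanner, and it contains the minimum spanning tree $T$ that
Kruskal's algorithm finds in the same scan. Every cycle of $H$ weighs more than
$2+\delta$ times each of its edges, since this holds for the edge added last.

Embed $H$ in the plane. The edges outside $T$ form a spanning tree of the dual graph.
By rooting this tree, we assign distinct incident faces to these edges. Such an edge $e$
is not a bridge, so the boundary of its face contains a cycle through $e$. Every edge
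bounds at most two faces, hence $(2+\delta)(\|H\|-\|T\|)\leq 2\|H\|$.
\end{proof}

\begin{lemma}\label{lem:const}
Every finite set $S\subset\R^2$ has a $1.05$-spanner, without Steiner points, of weight
$O(\|\MST(S)\|)$.
\end{lemma}
\begin{proof}
We view a $\Theta$-graph~\cite{Cla,Keil} as part of a union of Chew's triangle-distance
Delaunay graphs~\cite{Chew}, as in~\cite{BGHI}. Let $\delta=0.01$. Cover the plane by
$O(1)$ cones of aperture $\delta$ at the origin, and cut an isosceles triangle off each
cone. Rotate them so that no side is parallel to a line through two points of $S$. A
\emph{copy} of such a closed triangle $\triangle$ is its image under a translation and a
positive scaling. Let $D_\triangle$ be the graph on $S$ in which $uv$ is an edge if
$A\cap S=\{u,v\}$ for some copy $A$.

\step{$D_\triangle$ is planar.}
No edge passes through a third point of $S$. Let $uv$ and $u'v'$ be edges with four
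distinct endpoints, witnessed by copies $A$ and $A'$. Each copy is the intersection of
three halfplanes, and corresponding halfplanes are nested. By symmetry, assume that two
halfplanes of $A$ are contained in those of $A'$. Then $u,v\in A\setminus A'$ both lie
outside the third halfplane of $A'$, so the segment $uv$ misses $u'v'\subset A'$.

\step{$D_\triangle$ has a light spanning tree.}
Let $\rho(uv)$ be the diameter of the smallest copy $A$ containing $u$ and $v$. Then
$\|uv\|\leq\rho(uv)\leq O(\|uv\|)$. Every side of $A$ contains $u$ or $v$, so any third
point $z\in A\cap S$ is interior to $A$. Shrinking $A$ towards $u$ or $v$ shows that
$\rho(uz),\rho(zv)<\rho(uv)$ in this case. Hence a minimum spanning tree of $S$ for the
weights $\rho$ lies in $D_\triangle$, and its length is $O(\|\MST(S)\|)$.

\step{The union of the graphs $D_\triangle$ is a spanner.}
For distinct $a,b\in S$, choose $\triangle$ whose cone, translated to $a$, contains $b$.
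Grow a copy with apex $a$ until its base hits a point $q\in S$. Then $aq$ is an edge of
$D_\triangle$. If the legs of this copy have length $\lambda$, its base has length at
most $\delta\lambda$, and meets the segment $ab$ at distance at least
$(1-\delta)\lambda$ from $a$. Thus
$\|qb\|\leq\|ab\|-(1-2\delta)\lambda\leq\|ab\|-(1-2\delta)\|aq\|$. Repeating from $q$,
we reach $b$ along a path of length at most $\|ab\|/(1-2\delta)$.

\smallskip
Apply Lemma~\ref{lem:greedy} to each $D_\triangle$ and take the union. The weight is
$O(\|\MST(S)\|)$, and the stretch factor is at most $(1+\delta)/(1-2\delta)<1.05$.
\end{proof}

\section{Partial Shallow-Light Trees}
\label{sec:slt}

For a point $s$ and $w,r>0$, define the box
\[ B(s,w,r)=s+[-w,w]\times[r,4r]. \]
An \textsf{SLT} from $s$ to a set $X$ in this box must reach every point of $X$, and so
it may be heavy. The tree below reaches only some of them, and leaves the last step to a
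segment between two points of $X$.

\begin{lemma}\label{lem:slt}
Let $0<w\leq 2r$, and let $X\subset B(s,w,r)$ be finite. There is a geometric graph $F$
of weight at most $60r$ with the following property. For every $v\in X$, there is a path
$\pi$ in $F$ from $s$ to some $v'\in X$ such that
\[ \|\pi\|+\|v'v\|\leq\rise(sv)+2w^2/r. \]
\end{lemma}
\begin{proof}
Assume that $s$ is the origin. Split $X$ into $X_1$ and $X_2$, the points with $x<0$ and
$x\geq 0$, respectively. For each nonempty $X_i$, do the following.
\begin{enumerate}\itemsep 0pt
\item Add the edge $sq_i$, where $q_i$ is a lowest point of $X_i$.
\item If $w<r$, add the edge $ss_i$, where $s_i=\big((-1)^i\,w/2,\ y(q_i)-r/3\big)$,
and recurse on
\[ X_i'=\{v\in X_i: y(v)\leq y(q_i)+r\}\subset B(s_i,w/2,r/3). \]
\end{enumerate}
The ratio $w/r$ grows by a factor of $3/2$ in each recursive call. So it never exceeds
$2$, and the recursion terminates.

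\step{Lightness analysis.}
The top call adds at most four edges, each shorter than $5r$. There are at most $2^j$
calls at depth $j$, so $\|F\|\leq\sum_{j\geq 0}2^j\cdot 20r/3^j=60r$.

\step{Stretch analysis.}
Let $v\in X_i$. If $w\geq r$ or $y(v)>y(q_i)+r$, take $v'=q_i$ and $\pi=sq_i$.
By~\eqref{eq:excess}, we have $\|sq_i\|\leq\rise(sq_i)+w^2/r$ and, in either case,
$\|q_iv\|\leq\rise(q_iv)+w^2/r$. Otherwise $v\in X_i'$, and we prepend $ss_i$ to the
path given by the recursive call. This edge has width $w/2$ and rise at least $2r/3$.
By~\eqref{eq:excess} and induction,
\[
\|\pi\|+\|v'v\|-\rise(sv)\leq\frac{(w/2)^2}{4r/3}+\frac{2(w/2)^2}{r/3}
=\frac{27}{16}\cdot\frac{w^2}{r}.\qedhere
\]
\end{proof}

\section{Reduction to Directional Routes}
\label{sec:redux}

\begin{definition}
Let $G$ be a geometric graph and $a,b\in S$. A \emph{route} from $a$ to $b$ is a
sequence of points of $S$, from $a$ to $b$, in which any two consecutive points are
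joined either by a walk in $G$ or by a \emph{jump}, a line segment that need not belong
to $G$. It is an \emph{$\eta$-route} if its total length is at most $(1+\eta)\|ab\|$ and
its walks have total length at least $\|ab\|/10$.
\end{definition}

\begin{lemma}\label{lem:boot}
Let $0<\eps\leq 1$, and let $G$ contain $\MST(S)$. If any two distinct points of $S$ are
joined by an $(\eps/20)$-route, then $G$ is a Steiner $(1+\eps)$-spanner for $S$.
\end{lemma}
\begin{proof}
Choose distinct $a,b\in S$ that maximize $t=d_G(a,b)/\|ab\|$. Note that
$1\leq t<\infty$. Let $W$ and $J$ be the total lengths of the walks and the jumps of an
$(\eps/20)$-route from $a$ to $b$. Replacing every jump by a shortest path in $G$ gives
\[
t\,\|ab\|\leq W+tJ=t(W+J)-(t-1)W
\leq t\Big(1+\frac{\eps}{20}\Big)\|ab\|-\frac{t-1}{10}\,\|ab\|.
\]
Thus $t-1\leq t\eps/2$, and so $t\leq 1/(1-\eps/2)\leq 1+\eps$.
\end{proof}

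The next lemma, proved in Section~\ref{sec:dir}, provides routes for nearly vertical
pairs. Their jumps may have any direction, which is why Lemma~\ref{lem:boot} is applied
only after all directions have been combined.

\begin{lemma}\label{lem:dir}
Let $S\subset\R^2$ be finite and $0<\theta\leq\frac12$. There is a geometric graph of
weight $O(\theta^{-1}\|\MST(S)\|)$ that provides a $32\theta^2$-route for all distinct
$a,b\in S$ with $\wdth(ab)\leq\frac{\theta}{4}\,\rise(ab)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $\theta=\sqrt{\eps}/30$, so that $32\theta^2\leq\eps/20$. Choose $O(\theta^{-1})$
unit vectors such that every direction is within angle $\arctan(\theta/4)$ of one of
them. Apply Lemma~\ref{lem:dir} with each of these vectors as the positive $y$-axis, and
let $G$ be the union of the resulting graphs and $\MST(S)$. Its weight is
$O(\theta^{-2}\|\MST(S)\|)=O(\eps^{-1}\|\MST(S)\|)$, and it is a Steiner
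$(1+\eps)$-spanner by Lemma~\ref{lem:boot}.
\end{proof}

\section{Construction of Directional Routes}
\label{sec:dir}

Let $\|\cdot\|_\theta$ denote length measured after the map $(x,y)\mapsto(x/\theta,y)$.
That is,
\[
\|uv\|_\theta=\sqrt{\wdth(uv)^2/\theta^2+\rise(uv)^2},
\qquad\text{and so}\qquad \|uv\|\leq\|uv\|_\theta\leq\theta^{-1}\|uv\|.
\]
An ordered pair $uv$ is \emph{steep} if $\rise(uv)>\frac12\|uv\|_\theta$. In particular,
$uu$ is not steep. For a segment $e$ with midpoint $m$ and $\ell=\|e\|_\theta$, let
\[
B^+(e)=B(m,\theta\ell,\ell/4)=m+[-\theta\ell,\theta\ell]\times[\ell/4,\ell],
\]
and let $B^-(e)$ be the reflection of $B^+(e)$ in $m$. We say that $e$ \emph{serves} the
pair $uv$ if $u\in B^-(e)$ and $v\in B^+(e)$. In this case,
\begin{equation}\label{eq:serve}
\ell/2\leq\rise(uv)\leq 2\ell.
\end{equation}

A path that is nearly shortest for $\|\cdot\|_\theta$ may still be far too long for a
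$(1+\eps)$-spanner, because of its horizontal moves. We use such a path only to locate
useful trees.

\begin{lemma}\label{lem:chain}
Let $a\neq b$, and let $P$ be a polygonal $ab$-path with
$\|P\|_\theta\leq 1.1\,\rise(ab)$. There are vertices $a=u_0,u_1,\ldots,u_k=b$ of $P$
such that all the pairs $u_{i-1}u_i$ (the \emph{links}) are steep, and the links that
are served by an edge of $P$ have total rise at least $\frac12\rise(ab)$.
\end{lemma}
\begin{proof}
Among the subsequences of the vertices of $P$, from $a$ to $b$, in which all links are
steep, take one with the most links. It exists, since $ab$ is steep.

The \emph{defect} of a subpath is its $\|\cdot\|_\theta$-length minus its rise. Defects
are nonnegative and additive, and the defect of $P$ is at most $\frac1{10}\rise(ab)$.
Call a link of rise $h$ \emph{good} if the corresponding subpath has defect at most
$h/5$. The other links have total rise at most $\frac12\rise(ab)$, so it suffices to
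show that every good link is served.

Let $uv$ be a good link of rise $h$, with subpath $Q$. Let $p'$ be the first vertex of
$Q$ such that $up'$ is steep, and let $e=pp'$ be the edge of $Q$ that ends at $p'$. Put
$\ell=\|e\|_\theta$. The pair $up$ is not steep by the choice of $p'$. The pair $p'v$ is
not steep either, or else we could insert $p'$ into the subsequence. Therefore
\[
h\leq\tfrac12\|up\|_\theta+\ell+\tfrac12\|p'v\|_\theta
\leq\tfrac12\|Q\|_\theta+\tfrac12\ell\leq\tfrac35h+\tfrac12\ell,
\]
that is, $h\leq\frac54\ell$. So $Q$ has length at most $\frac32\ell$ and defect at most
$\ell/4$. The midpoint $m$ of $e$ splits $Q$ into two parts. Each has length at least
$\ell/2$, hence length at most $\ell$ and rise at least $\ell/2-\ell/4=\ell/4$. It
follows that both $um$ and $mv$ have width at most $\theta\ell$ and rise in
$[\ell/4,\ell]$. Thus $e$ serves $uv$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dir}]
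Apply Lemma~\ref{lem:const} to the image of $S$ under $(x,y)\mapsto(x/\theta,y)$. This
gives a graph $H$ on $S$ that is a $1.05$-spanner for $\|\cdot\|_\theta$, with
\[
\|H\|_\theta=O(\|\MST(S)\|_\theta)=O(\theta^{-1}\|\MST(S)\|).
\]
For every edge $e$ of $H$, with midpoint $m$ and $\ell=\|e\|_\theta$, apply
Lemma~\ref{lem:slt} in the original coordinates, with $s=m$, $w=\theta\ell$, and
$r=\ell/4$. Do this once for $S\cap B^+(e)$ and once, reflected, for $S\cap B^-(e)$. Let
$G$ be the union of all these trees.

\step{Lightness analysis.}
The two trees of $e$ weigh at most $30\ell$, so $\|G\|\leq 30\|H\|_\theta$.

\step{Stretch analysis.}
Let $a,b\in S$ be distinct, with $\wdth(ab)\leq\frac\theta4\rise(ab)$. Then
$\|ab\|\leq\|ab\|_\theta\leq 1.04\,\rise(ab)$, so $H$ contains an $ab$-path $P$ with
$\|P\|_\theta\leq 1.1\,\rise(ab)$. Apply Lemma~\ref{lem:chain} to $P$. We traverse each
link $uv$, of rise $h$, in one of two ways.
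\begin{itemize}
\item If no edge of $P$ serves $uv$, jump from $u$ to $v$. As $uv$ is steep, its width
is at most $\sqrt3\,\theta h$. By~\eqref{eq:excess}, the jump has length at most
$(1+\frac32\theta^2)h$.
\item If an edge $e$ serves $uv$, Lemma~\ref{lem:slt} gives points $u'\in S\cap B^-(e)$
and $v'\in S\cap B^+(e)$. Jump from $u$ to $u'$, walk through the two trees to $v'$, and
jump to $v$. By~\eqref{eq:serve}, the total length is at most
\[
h+2\cdot\frac{2(\theta\ell)^2}{\ell/4}=h+16\theta^2\ell\leq(1+32\theta^2)h,
\]
and the walk has length at least $\rise(u'v')\geq\ell/2\geq h/4$.
\end{itemize}
The resulting route has length at most
$(1+32\theta^2)\rise(ab)\leq(1+32\theta^2)\|ab\|$. Its walks have total length at least
$\frac14\cdot\frac12\rise(ab)\geq\|ab\|/10$.
\end{proof}

The proof of Theorem~\ref{thm:plane} is now complete.

\section{Higher Dimensions}
\label{sec:space}

In this section, hidden constants depend on $d$. In place of Lemma~\ref{lem:const}, we
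use the theorem of Das, Narasimhan, and Salowe~\cite{DNS} (see also~\cite{NS,BLW}):
\emph{for fixed $t>1$ and $d$, the greedy $t$-spanner of a finite set $S\subset\R^d$ has
weight $O(\|\MST(S)\|)$.}

\paragraph{The Construction.}
Write points as $(x,y)\in\R^{d-1}\times\R$, let $\wdth(uv)=\|x(v)-x(u)\|$, and let
$B(s,w,r)=s+[-w,w]^{d-1}\times[r,4r]$. The boxes $B^\pm(e)$ are defined from $B$ as
before. In Lemma~\ref{lem:slt}, split $[-w,w]^{d-1}$ into $2^{d-1}$ subcubes, and let
$x(s_i)$ be the center of the $i$-th one. The bounds on widths grow by a factor of
$\sqrt{d-1}$, so the stretch analysis holds with error term $2dw^2/r$.
Lemmas~\ref{lem:boot} and~\ref{lem:chain} and their proofs are unchanged. Build $G$ as
in Lemma~\ref{lem:dir}, where $H$ is the greedy $1.05$-spanner for $\|\cdot\|_\theta$.
The same stretch analysis gives $32d\theta^2$-routes.

Only the weight needs a new argument, since a tree may now have $2^{(d-1)j}$ calls at
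depth~$j$. We show that on average there are only $O((j+1)2^j)$.

\begin{lemma}\label{lem:weight}
The graph $G$ has weight $O(\theta^{-1}\|\MST(S)\|)$.
\end{lemma}
\begin{proof}
Except in $\|G\|$ and $\|\MST(S)\|$, all distances in this proof refer to
$\|\cdot\|_\theta$. Let $T$ be the union of the edges of $\MST(S)$, and let
$L=\|T\|_\theta\leq\theta^{-1}\|\MST(S)\|$. Then $\|H\|_\theta=O(L)$. For
$k\in\mathbb Z$, let $E_k$ be the set of edges of $H$ with length in $[2^k,2^{k+1})$.
For $j\geq 0$, put $\rho=2^{k-j}$, and let $N_{k,j}$ be a maximal subset of
$S\cap\bigcup_{e\in E_k}(B^+(e)\cup B^-(e))$ with pairwise distances at least $\rho$.

\step{Counting the calls.}
No two edges $uv,u'v'\in E_k$ satisfy $\|uu'\|_\theta,\|vv'\|_\theta\leq 2^k/100$.
Otherwise, if $uv$ is scanned later, the greedy algorithm would find a $uv$-path through
$u'v'$ of length at most $\|uv\|_\theta+2\cdot 1.05\cdot 2^k/100$, and would reject
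$uv$. By a volume argument, a ball of radius $2^k$ meets the boxes $B^\pm(e)$ of only
$O(1)$ edges $e\in E_k$.

Consider the calls at depth $j$, with nonempty point sets, in the trees of the edges in
$E_k$. Each has a point within distance $\rho$ of $N_{k,j}$. Within one tree, the boxes
of these calls project to interior-disjoint congruent cubes in $\R^{d-1}$ of side at
least $2\rho$, so a ball of radius $\rho$ meets $O(1)$ of them. Hence there are
$O(|N_{k,j}|)$ such calls. Each adds Euclidean weight $O(2^k/3^j)$, and so
\begin{equation}\label{eq:calls}
\|G\|=O\Big(\sum_{j\geq 0}(2/3)^j\sum_k 2^{k-j}|N_{k,j}|\Big).
\end{equation}

\step{Summing over the scales.}
We use a Hausdorff-type content as a potential. Let $\Phi(\sigma)$ be the infimum of the
sum of diameters, over all finite covers of $T$ by sets of diameter at most $\sigma$.
Then $\Phi$ is nonincreasing and $0\leq\Phi\leq L$. Fix an integer $c$ with
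$2^c\geq 4\sqrt d+2$. We claim that
\begin{equation}\label{eq:drop}
\Phi(2^{k+c})\leq\Phi(2^{k-j-2})-2^{k-j-2}|N_{k,j}|+2^{k+c}|E_k|.
\end{equation}
If $E_k=\emptyset$, this holds by monotonicity. Otherwise $T$ is a connected set of
diameter at least $\rho$, so it has points at every distance in $[0,\rho/4]$ from each
$p\in N_{k,j}$. Take a finite cover of $T$ by sets of diameter at most
$\rho/4=2^{k-j-2}$. The sets that meet the ball of radius $\rho/4$ around $p$ have total
diameter at least $\rho/4$, and no set meets two of these balls. Discard all sets that
meet one of the balls. They lie within distance $\rho/2$ of $N_{k,j}$, hence within
distance $(2\sqrt d+1)2^k$ of the midpoints of the edges in $E_k$. So $|E_k|$ balls of
diameter $2^{k+c}$ restore the cover, which proves~\eqref{eq:drop}.

Sum~\eqref{eq:drop} over a finite range of $k$ that includes all nonempty $E_k$. The
values of $\Phi$ telescope, and we obtain
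\[
\sum_k 2^{k-j-2}|N_{k,j}|\leq(j+c+2)L+2^c\|H\|_\theta=O((j+1)L).
\]
Now~\eqref{eq:calls} gives $\|G\|=O\big(L\sum_{j\geq 0}(j+1)(2/3)^j\big)=O(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Let $\theta=\sqrt{\eps/d}/30$. Choose $O(\theta^{1-d})$ unit vectors such that every
direction is within angle $\arctan(\theta/4)$ of one of them. Take the union of
$\MST(S)$ and the graphs $G$ for these vectors. It is a Steiner $(1+\eps)$-spanner by
Lemma~\ref{lem:boot}, and its weight is
$O(\theta^{-d}\|\MST(S)\|)=O(\eps^{-d/2}\|\MST(S)\|)$ by Lemma~\ref{lem:weight}.
\end{proof}

\section{Conclusion and Outlook}
\label{sec:cons}

We have derived the optimal lightness of Euclidean Steiner $(1+\eps)$-spanners, in every
fixed dimension, from the existence of light spanners with one fixed stretch factor.

The planar construction also bounds the number of Steiner points. For $n$ input points,
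each of the $O(\theta^{-1})$ graphs $H$ is a union of $O(1)$ planar graphs, so it has
$O(n)$ edges. Each tree has depth $\log_{3/2}\theta^{-1}+O(1)$, so it has
$O(\theta^{-2})$ edges. The spanner therefore has $O(\eps^{-3/2}n)$ vertices and edges.
When weight is ignored, $O(\eps^{-1/2}n)$ edges suffice, and this is optimal
(see~\cite{BT22}). We do not know whether one spanner can attain both optimal bounds.

\end{document}
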